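# The dominance condition for constrained empirical Bayes estimators: a counterexample and a short proof of a corrected result

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubokawa and Strawderman (2013, Proposition 4.1) state a trace condition under which the benchmarked empirical Bayes estimator in the Fay–Herriot model dominates the benchmarked direct estimator. We show that this statement is false, so that it has no proof at full strength. The counterexample has 23 areas, a diagonal loss matrix and one benchmark with nonnegative weights. We then give a short proof of a corrected statement, which coincides with the published one whenever the eigenvalue identity used in the published proof holds. We also show that the published condition is sufficient for dominance in the unconditional risk.

## 1. Introduction

Small area estimates obtained from a model usually fail to reproduce the direct estimate of an aggregate, and benchmarking adjusts them so that they do. Constrained Bayes estimation was developed by Ghosh [3], and applied to benchmarking by Datta *et al.* [1]. It is natural to ask whether the gain from shrinkage survives the adjustment. The question is delicate because the sampling variances are unequal; see Tan [10] for minimax estimation in that setting.

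The principal dominance result of Kubokawa and Strawderman [5], their Proposition 4.1, answers this question for the model of Fay and Herriot [2]. Its proof uses the identity of Stein [9], along lines credited there to Shinozaki and Chang [7, 8]. One step identifies the maximum of a quadratic form with the largest eigenvalue of a nonsymmetric matrix. That step is invalid in general, and we show that the proposition itself fails. We therefore cannot simplify its proof at full strength, and prove a corrected version instead. We know of no earlier correction.

Section 2 states the published claim and derives an unbiased estimator of the risk difference. This estimator already appears in [5]. Our derivation is shorter because, in suitable coordinates, the relevant Jacobian is a diagonal matrix times a reflection. Section 3 gives the counterexample, the corrected conditions and the result for the unconditional risk. Section 4 contains concluding remarks, and the remaining proofs are in the Appendix. No result of [5] is assumed.

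## 2. The constrained problem and its canonical form

### 2.1. The area-level model and the published condition

Let $y\sim\mathcal N_k(\mu,D)$, where $D=\operatorname{diag}(d_1,\dots,d_k)$ is known and $d_1\ge\dots\ge d_k>0$. The loss is $(\hat\mu-\mu)'Q(\hat\mu-\mu)$ with $Q$ positive definite, and its expectation for fixed $\mu$ is the *conditional risk*. Let $X$ be a $k\times p$ matrix of rank $p<k$. Put $n=k-p$, $V=D+\lambda I$ and
$$
A(\lambda)=V^{-1}-V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}.
$$
The Fay–Herriot estimator $\hat\lambda$ is $0$ if $y'A(0)y\le n$, and otherwise is the positive root of $y'A(\lambda)y=n$.

The benchmark is $W'\hat\mu=t(y)$, where $W$ is $k\times m$ of rank $m<k$ and $t(y)$ has finite second moments. Write
$$
P=Q^{-1}W(W'Q^{-1}W)^{-1}W',\qquad Q_W=Q(I-P),\qquad M=DQ_WD .
$$
The constrained direct and constrained empirical Bayes estimators are
$$
\hat\mu^{\rm CM}=y+Q^{-1}W(W'Q^{-1}W)^{-1}\{t(y)-W'y\},\qquad
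\hat\mu^{\rm CEB}=\hat\mu^{\rm CM}-(I-P)DA(\hat\lambda)y .
$$
Let $\Delta(\mu)$ be the conditional risk of $\hat\mu^{\rm CEB}$ minus that of $\hat\mu^{\rm CM}$. If $t(y)=W'y$, then $\hat\mu^{\rm CM}=y$, which is minimax with constant risk $\operatorname{tr}[DQ]$. In that case $\hat\mu^{\rm CEB}$ is minimax exactly when $\Delta\le0$ everywhere.

With $\operatorname{Ch}_{\max}$ denoting the largest eigenvalue, put
$$
T(\lambda)=\operatorname{tr}[MA(\lambda)],\qquad \rho(\lambda)=\operatorname{Ch}_{\max}(MA(\lambda)),\qquad c=\frac n2+2 .
$$
We assume $\rho>0$, as is needed for the ratio below to be defined. Proposition 4.1 of [5] asserts that $\hat\mu^{\rm CEB}$ improves on $\hat\mu^{\rm CM}$, and is minimax when $t(y)=W'y$, provided that
$$
T(\lambda)/\rho(\lambda)\ge c\qquad\text{for all }\lambda>0. \tag{2.1}
$$

### 2.2. A canonical form of the risk difference

Choose a $k\times n$ matrix $K$ such that $K'X=0$, $K'K=I$ and $S=K'DK$ is diagonal. The diagonal entries $s_i$ of $S$ lie in $[d_k,d_1]$. Put $G(\lambda)=(S+\lambda I)^{-1}$. Then
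$$
A(\lambda)=KG(\lambda)K',
$$
because both sides annihilate $X$ and send $VK$ to $K$, and $(X,VK)$ is nonsingular. This identity is standard in restricted maximum likelihood theory [6]. Define
$$
z=K'y,\qquad u=G(\hat\lambda)z,\qquad B=K'MK .
$$
The matrix $B$ is nonnegative definite, $T=\operatorname{tr}[BG]$ and $\rho=\operatorname{Ch}_{\max}(G^{1/2}BG^{1/2})$. Also $z'u\le n$, with equality when $\hat\lambda>0$.

We have $(I-P)'Q(I-P)=Q_W$ and $Q_W(\hat\mu^{\rm CM}-y)=0$. Expanding the two losses therefore gives
$$
\Delta(\mu)=E\big[u'Bu-2(y-\mu)'D^{-1}MKu\big]. \tag{2.2}
$$

Let $J=\partial u/\partial z'$ and write $G=G(\hat\lambda)$. In the interior of $\{\hat\lambda=0\}$ we have $J=G$. On $\{\hat\lambda>0\}$, differentiating $\sum_i z_i^2/(s_i+\hat\lambda)=n$ gives $2u'\,dz=u'u\,d\hat\lambda$. Since $du=G(dz-u\,d\hat\lambda)$,
$$
J=G\Big(I-\frac{2uu'}{u'u}\Big).
$$
The second factor is a reflection, so $\|J\|\le1/d_k$. As $u$ is continuous, and smooth off an ellipsoid, it is Lipschitz.

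Stein's identity [9] states that $E[(y-\mu)'D^{-1}\phi(y)]=E[\operatorname{div}\phi(y)]$ for Lipschitz $\phi$. For $\phi=MKu$ the divergence is $\operatorname{tr}[BJ]$, and (2.2) yields the following lemma.

**Lemma 2.1.** *The risk difference is $\Delta(\mu)=E[\widehat\Delta]$, where*
$$
\widehat\Delta=u'Bu-2T(\hat\lambda)+4\,\frac{u'BG(\hat\lambda)u}{u'u}\,I(\hat\lambda>0). \tag{2.3}
$$

The quotient in (2.3) is bounded by
$$
\omega(\lambda)=\max_{\|a\|=1}a'BG(\lambda)a=\operatorname{Ch}_{\max}\Big(\frac{BG(\lambda)+G(\lambda)B}{2}\Big).
$$
Taking $a$ to be an eigenvector of $BG$ shows that $\omega\ge\rho$, and equality holds if $B$ and $S$ commute.

In the display preceding (A.3) of [5], the supremum $\omega$ is equated with $\rho$. This is the invalid step. For example, if $B$ is the $2\times2$ matrix of ones and $G=\operatorname{diag}(1,7)$, then $\rho=8$ and $\omega=9$.

## 3. Dominance properties in the Fay–Herriot model

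### 3.1. Failure of the published condition

Let $e_i$ denote the coordinate vectors. Take $k=23$, $p=m=1$, $t(y)=W'y$ and, for $L\ge1$,
$$
\begin{aligned}
X&=e_{23},& D&=\operatorname{diag}(LI_{13},\,I_{10}),\\
W&=L^{-1/2}e_1+\sqrt2\,e_{14},\qquad& Q&=D^{-1}\operatorname{diag}(2,\,I_{12},\,4,\,3I_8,\,1).
\end{aligned}\tag{3.1}
$$
Here $n=22$ and $c=13$.

**Proposition 3.1.** *In the model (3.1), $T(\lambda)/\rho(\lambda)=13$ for all $\lambda>0$ and $L\ge1$, so that (2.1) holds. Nevertheless, there is an $\alpha>0$ such that*
$$
\Delta\big(\alpha\sqrt L\,e_1-3e_{14}\big)>0
$$
*for all sufficiently large $L$. For such $L$, the estimator $\hat\mu^{\rm CEB}$ does not improve on $\hat\mu^{\rm CM}$ and is not minimax.*

The proof is in the Appendix, but the idea can be described here. For large $L$, the first 13 areas are shrunk by the positive-part James–Stein rule with constant $22=2(13-2)$. At this constant the estimated gain vanishes outside a ball. Just inside the ball, the cross term that the benchmark creates between areas 1 and 14 can outweigh the gain. Areas 15 to 22 serve to keep $T/\rho$ constant.

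**Remark 3.1.** Requiring strict inequality in (2.1) does not help. For $0<\kappa<2$, replace the entries $\sqrt2$, $4$ and $3$ in (3.1) by $\sqrt\kappa$, $2\kappa$ and $1+\kappa$. The calculation in Step 1 of the proof then gives $T/\rho\ge13+(8-4\kappa)/(L+\kappa)$. For fixed $L$ and $\mu$ the risk difference is continuous in $\kappa$, so it stays positive for $\kappa$ near $2$.

### 3.2. Corrected conditions for the conditional risk

Define
$$
\gamma(\lambda)=\frac{(d_1-d_k)^2}{(d_1+\lambda)(d_k+\lambda)},\qquad
c^*(\lambda)=\frac{c+\sqrt{c^2+\gamma(\lambda)}}{2}.
$$

**Proposition 3.2.** *Suppose that, for each $\lambda>0$, at least one of the inequalities*
$$
T(\lambda)\ge\frac n2\,\rho(\lambda)+2\,\omega(\lambda), \tag{3.2}
$$
$$
T(\lambda)\ge c^*(\lambda)\,\rho(\lambda) \tag{3.3}
$$
*holds. Then $\Delta(\mu)<0$ for every $\mu$. In particular, $\hat\mu^{\rm CEB}$ is minimax when $t(y)=W'y$.*

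Condition (3.2) is exactly (2.1) whenever $\omega=\rho$. This includes every case in which $B$ and $S$ commute, and in particular the case of equal variances.

Condition (3.3) keeps the ratio of [5] and raises the threshold by at most $\gamma(0)/(4c)$. For the four variance patterns simulated in [5], where $c=8.5$, the new thresholds are at most $8.51$, $8.53$, $8.74$ and $9.51$.

The corresponding explicit conditions are as follows.

**Proposition 3.3.** *The conclusions of Proposition 3.2 hold if*
$$
\frac{d_k\operatorname{tr}[DQ_W]}{\operatorname{Ch}_{\max}(D^2Q_W)}\ge p+c
\qquad\text{or}\qquad
\frac{\operatorname{tr}[D^2Q_W]}{d_1\operatorname{Ch}_{\max}(DQ_W)}\ge p+c^*(0).
$$

The first inequality is one of the two alternatives in Proposition 4.2 of [5], which is thus valid as printed. The second is the other alternative, with $c^*(0)$ in place of $c$.

### 3.3. The unconditional risk

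The *unconditional risk* is the average of the conditional risk over $\mu\sim\mathcal N_k(X\beta,\lambda_0I)$. The off-diagonal entries of $B$ do not contribute to this average, and no correction is needed.

**Proposition 3.4.** *Under (2.1), the unconditional risk of $\hat\mu^{\rm CEB}$ is strictly smaller than that of $\hat\mu^{\rm CM}$ for every $\beta$ and every $\lambda_0\ge0$.*

## 4. Concluding remarks

Condition (2.1) guarantees dominance on average under the Fay–Herriot prior, but not at every mean vector. Either (3.2) or (3.3) restores the conditional statement.

The excess risk in the counterexample comes from a rare event, and we do not claim that it is large in practice. We also do not claim that the corrected conditions are necessary. In particular, we leave open whether $c^*(0)$ can be replaced by $c$ in Proposition 3.3.

## Appendix: Proofs

**Proof of Proposition 3.1.**

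*Step 1: the condition holds.* Take $K=(e_1,\dots,e_{22})$, so that $S=\operatorname{diag}(LI_{13},I_9)$. Since $W'Q^{-1}W=\frac12+\frac12=1$, we have $Q_W=Q-WW'$. Hence $D^{1/2}Q_WD^{1/2}=\operatorname{diag}(H,1)$ and $B=S^{1/2}HS^{1/2}$, where
$$
H=\begin{pmatrix}I_{13}&-\sqrt2\,e_1e_1'\\-\sqrt2\,e_1e_1'&H_0\end{pmatrix},\qquad H_0=\operatorname{diag}(2,\,3I_8).
$$
The off-diagonal blocks have sizes $13\times9$ and $9\times13$.

Put $\sigma_1=L/(L+\lambda)$ and $\sigma_2=1/(1+\lambda)$, so that $\sigma_1\ge\sigma_2$. Then $G^{1/2}BG^{1/2}=\Sigma^{1/2}H\Sigma^{1/2}$ with $\Sigma=\operatorname{diag}(\sigma_1I_{13},\sigma_2I_9)$. On coordinates 1 and 14 this matrix is the outer product of $(\sqrt{\sigma_1},-\sqrt{2\sigma_2})'$ with itself, and elsewhere it is diagonal. Its nonzero eigenvalues are therefore $\sigma_1+2\sigma_2$ once, $\sigma_1$ twelve times and $3\sigma_2$ eight times. Thus
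$$
\rho=\sigma_1+2\sigma_2,\qquad T=13\sigma_1+26\sigma_2=13\rho .
$$

*Step 2: the limit $L\to\infty$.* Let $\mu=\alpha\sqrt L\,e_1-3e_{14}$. The vectors
$$
x=L^{-1/2}(y_1,\dots,y_{13})'\sim\mathcal N_{13}(\alpha e_1,I),\qquad w=(y_{14},\dots,y_{22})'\sim\mathcal N_9(-3e_1,I)
$$
are independent, and their laws do not depend on $L$. Evaluate $\sigma_1$ and $\sigma_2$ at $\hat\lambda$. Then (2.2) reads
$$
\Delta(\mu)=E[f'Hf-2\varepsilon'Hf],\qquad
f=\begin{pmatrix}\sigma_1x\\ \sigma_2w\end{pmatrix},\quad
\varepsilon=\begin{pmatrix}x-\alpha e_1\\ w+3e_1\end{pmatrix}.
$$
Moreover, $\|f\|^2\le\sigma_1\|x\|^2+\sigma_2\|w\|^2\le22$, and the last inequality is an equality when $\hat\lambda>0$.

Put $r=\max(22-\|x\|^2,0)$ and let $L\to\infty$ with $x$ and $w\ne0$ fixed.

- If $\|x\|^2<22$, then $\hat\lambda\le\|w\|^2/r$. Hence $\sigma_1\to1$ and $\sigma_2\to\min(1,r/\|w\|^2)$.
- If $\|x\|^2>22$, then $\sigma_1\le22/\|x\|^2<1$, which forces $\hat\lambda\to\infty$. Hence $\sigma_2\to0$ and $\sigma_1\to22/\|x\|^2$.

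Thus $f\to(g',h')'$ almost surely, where
$$
g=\min\Big(1,\frac{22}{\|x\|^2}\Big)x,\qquad h=\min\Big(1,\frac r{\|w\|^2}\Big)w .
$$
By dominated convergence, $\Delta(\mu)$ tends to
$$
\begin{aligned}
\Delta_\infty(\alpha)={}&E\big[\|g\|^2-2(x-\alpha e_1)'g\big]+E\big[h'H_0h-2(w+3e_1)'H_0h\big]\\
&-2\sqrt2\,E\big[g_1h_1-(x_1-\alpha)h_1-(w_1+3)g_1\big].
\end{aligned}\tag{A.1}
$$
It suffices to find an $\alpha$ with $\Delta_\infty(\alpha)>0$.

*Step 3: reduction to the ball $\{r>0\}$.* By Stein's identity, the first term of (A.1) is $E[\|g\|^2-2\operatorname{div}g]$. The integrand equals $\|x\|^2-26$ inside the ball and $(22^2-2\cdot22\cdot11)/\|x\|^2=0$ outside it.

In the third term, $E[(w_1+3)g_1]=0$ by independence, and $g_1h_1=x_1h_1$ because $h$ vanishes outside the ball. The expectation there is thus $\alpha E[h_1]$. For fixed $w\ne0$, $h_1$ is a Lipschitz function of $x$, so Stein's identity in $x_1$ gives
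$$
\alpha E[h_1]=E\Big[x_1h_1-\frac{\partial h_1}{\partial x_1}\Big]
=E\Big[x_1h_1+\frac{2x_1w_1}{\|w\|^2}\,I(0<r<\|w\|^2)\Big].
$$
Consequently $\Delta_\infty(\alpha)=E[F(x,w)\,I(r>0)]$, where
$$
\begin{aligned}
F(x,w)={}&\|x\|^2-26-\frac{4\sqrt2\,x_1w_1}{\|w\|^2}\,I(r<\|w\|^2)\\
&+\big\{h'H_0h-2(w+3e_1)'H_0h-2\sqrt2\,x_1h_1\big\}.
\end{aligned}
$$
The function $F$ does not depend on $\alpha$. On the ball, $|F|$ is at most a constant times the integrable function $1+\|w\|+\|w\|^{-1}$.

*Step 4: the limit $\alpha\to\infty$.* Given $r>0$, the density of $x$ is proportional to $\exp(\alpha x_1-\|x\|^2/2)$ on the ball, and the law of $w$ is unchanged. The coordinate $x_1$ attains its maximum over the closed ball only at $\sqrt{22}\,e_1$. Under this conditional law, therefore, $x\to\sqrt{22}\,e_1$ in probability as $\alpha\to\infty$.

As $x$ approaches that point, $r\to0$ and $h\to0$ for each $w\neq0$. Dominated convergence gives
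$$
\lim_{\alpha\to\infty}\frac{\Delta_\infty(\alpha)}{\Pr(r>0)}=-4+8\sqrt{11}\;E\Big[\frac{-w_1}{\|w\|^2}\Big]. \tag{A.2}
$$

We bound the last expectation by the classical Poisson mixture calculation [4]. The law of $\|w\|^2$ is that of $\chi^2_{9+2N}$, where $N$ is Poisson with mean $9/2$. Stein's identity gives $E[(w+3e_1)'w/\|w\|^2]=7E[\|w\|^{-2}]$. Hence
$$
3E\Big[\frac{-w_1}{\|w\|^2}\Big]=1-E\Big[\frac7{7+2N}\Big]=E\Big[\frac{2N}{7+2N}\Big]=E\Big[\frac9{9+2N}\Big]\ge\frac12 .
$$
Here we used $E[N\psi(N)]=\frac92E[\psi(N+1)]$ and then Jensen's inequality.

The limit (A.2) is therefore at least $4(\sqrt{11}/3-1)>0$, and $\Delta_\infty(\alpha)>0$ for all large $\alpha$. ∎

**Proof of Proposition 3.2.** We show that $\widehat\Delta\le0$ in (2.3), with all matrices evaluated at $\hat\lambda$. Put $v=G^{1/2}z$ and $C=G^{1/2}BG^{1/2}$. Then $0\le C\le\rho I$ and $\|v\|^2\le n$, so
$$
u'Bu=v'Cv\le n\rho .
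$$

Each of (3.2) and (3.3) implies (2.1), which extends to $\lambda=0$ by continuity. On $\{\hat\lambda=0\}$, an event of positive probability, we therefore have $\widehat\Delta\le n\rho-2T\le-4\rho<0$.

If $\hat\lambda>0$ and (3.2) holds at $\hat\lambda$, then $\widehat\Delta\le n\rho-2T+4\omega\le0$. This completes the proof under (3.2).

Suppose instead that $\hat\lambda>0$ and (3.3) holds at $\hat\lambda$. Then $\|v\|^2=n$ and
$$
\widehat\Delta=v'Cb-2T,\qquad b=v+\frac{4Gv}{v'Gv}.
$$
Direct calculation gives $v'b=2c$ and
$$
\|v\|^2\|b\|^2=4c^2+16\Big\{\frac{n\,v'G^2v}{(v'Gv)^2}-1\Big\}\le4c^2+4\gamma .
$$
The last step is Kantorovich's inequality, which we verify. The spectrum of $G$ lies in $[g_-,g_+]$, where $g_-=(d_1+\hat\lambda)^{-1}$ and $g_+=(d_k+\hat\lambda)^{-1}$. Thus $G^2\le(g_-+g_+)G-g_-g_+I$. With $\tau=n/v'Gv$, the fraction in braces is at most
$$
(g_-+g_+)\tau-g_-g_+\tau^2\le\frac{(g_-+g_+)^2}{4g_-g_+}=1+\frac\gamma4 .
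$$

Finally, $\|C-\frac\rho2I\|\le\frac\rho2$ gives the Buzano-type bound
$$
v'Cb\le\frac\rho2\big(v'b+\|v\|\,\|b\|\big)\le2c^*\rho\le2T .\qquad ∎
$$

**Proof of Proposition 3.3.** Write $A=V^{-1/2}(I-\Pi)V^{-1/2}$, where $\Pi$ is an orthogonal projection of rank $p$. If $\eta\ge\operatorname{Ch}_{\max}(MV^{-1})$, it follows that
$$
\rho\le\eta,\qquad T\ge\operatorname{tr}[MV^{-1}]-p\eta .
$$

For the first condition, take $\eta=\operatorname{Ch}_{\max}(D^2Q_W)/(d_k+\lambda)=\|M\|/(d_k+\lambda)$. Then $\omega\le\|B\|\,\|G\|\le\eta$, and
$$
\operatorname{tr}[MV^{-1}]\ge\frac{d_k\operatorname{tr}[DQ_W]}{d_k+\lambda}\ge(p+c)\eta .
$$
Hence $T\ge c\eta$, which implies (3.2).

For the second condition, note that $M\le\operatorname{Ch}_{\max}(DQ_W)D$. We may therefore take $\eta=d_1\operatorname{Ch}_{\max}(DQ_W)/(d_1+\lambda)$. Then
$$
\operatorname{tr}[MV^{-1}]\ge\frac{\operatorname{tr}[D^2Q_W]}{d_1+\lambda}\ge\{p+c^*(0)\}\eta .
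$$
Hence $T\ge c^*(0)\eta\ge c^*(\lambda)\rho$, which is (3.3). ∎

**Proof of Proposition 3.4.** Marginally $z\sim\mathcal N_n(0,S+\lambda_0I)$, so its coordinates are independent and symmetric about zero. The statistic $\widehat\Delta$ is bounded and is linear in $B$. For $i\ne j$, the coefficient of $B_{ij}$ is $z_iz_j$ times a function of $z_1^2,\dots,z_n^2$, and so has mean zero.

We may therefore replace $B$ by its diagonal part without changing the mean of $\widehat\Delta$. The replacement leaves $T$ unchanged, and turns both $\rho$ and $\omega$ into $\max_iB_{ii}/(s_i+\lambda)$. This number is positive and is at most the original $\rho$. Thus (2.1) for $B$ implies (3.2) for its diagonal part.

By the proof of Proposition 3.2, the modified $\widehat\Delta$ is nonpositive everywhere and negative on $\{\hat\lambda=0\}$. Its mean is therefore negative. ∎
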